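\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\epsilon}
\newcommand{\ib}{\bar\imath}
\begin{document}
\title{Topological Phases near an $N$-fold Degeneracy: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify, for every $N$, the ways in which a real perturbation linear in two parameters can fully split an $N$-fold degeneracy. For $N\ge5$ there are exactly $2^{\lfloor (N-1)/2\rfloor}+2$ types. All but two are accounted for by the patterns of Berry phases. One extra type comes from a spinor sign. The other contains the spin-$j$ cone and is invisible to every homotopy invariant of the loop of Hamiltonians. We also give an exact rule for the phases, which for three states is the sign of one $3\times3$ determinant.
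\end{abstract}
\maketitle

A real eigenfunction carried around a degeneracy may return with its sign reversed \cite{herzberg,berry}. When two levels meet in a cone, both states change sign, and all such cones are alike. Symmetry can make more than two levels meet, as in the microwave cavities of Ref.~\cite{lauber}. On a small circle around an $N$-fold degeneracy, the first order Hamiltonian is
\begin{equation}
H(\theta)=F\cos\theta+G\sin\theta ,
\end{equation}
where $F$ and $G$ are real symmetric $N\times N$ matrices. Manolopoulos and Child \cite{mano} constrained the sign changes and computed them for a special class of $G$. Samuel and Dhar \cite{sd} solved the case $N=3$. They divided the space of perturbations into regions of constant phase, and located a given pair $(F,G)$ by means of a triangle and an ellipse. Their construction is particular to three states.

Later work has refined the invariants. The frame of eigenvectors traces a path in $SO(N)$, whose lift to the spin group carries further information \cite{js,wu}. Multifold degeneracies have also been characterised, in their full parameter space, by the linking of nodal manifolds \cite{iliasov}. These invariants can show that two degeneracies differ, but they do not say when two linear Hamiltonians can be deformed into each other. In real algebraic geometry it is known that a generic spectrum is shared by exactly $2^g$ inequivalent pairs, with $g=(N-1)(N-2)/2$ \cite{vinnikov,psv}, and that these pairs form a covering of the space of generic spectra \cite{lp}. To our knowledge the connected components of this covering have not been determined.

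In this paper we find all the regions, up to a change of basis, for every $N$. We first show that each region contains a weakly coupled model, which is specified by a finite list of signs. We then find moves that change these signs, and invariants which show that no further moves are needed. Finally we compute the phases and discuss some examples. The combinatorial step follows the count of components of intersections of Schubert cells by Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{ssv,ssvz}. Alves and Saldanha \cite{as} labelled those components by elements of the spin group. We use one theorem from Ref.~\cite{ssvz} and one of Nuij \cite{nuij}, and state each where it is needed.

Call $(F,G)$ \emph{gapped} if $H(\theta)$ is nondegenerate for all $\theta$. Two gapped pairs have the same \emph{type} if one can be deformed, through gapped pairs, into an orthogonal transform of the other. Since $F$ can be diagonalised continuously along a deformation, we take $F=\diag(f_1,\dots,f_N)$ with $f_1>\dots>f_N$, and let the $f_a$ vary. Gapped pairs of this form fill an open subset of $\mathbb R^{N(N+3)/2}$, whose connected components we call \emph{regions}. The remaining changes of basis are the \emph{gauge transformations} $G\to\sigma G\sigma$, with $\sigma=\diag(\pm1,\dots,\pm1)$. A type is thus a gauge orbit of regions. For $N=2$ the gap condition is $G_{12}\neq0$ and there is one type. From now on $N\ge3$.

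Let $\psi_i(\theta)$ be the continuous unit eigenvector of the $i$th level from the top, with $\psi_i(0)=e_i$. Put $\ib=N+1-i$ and $m=\lfloor N/2\rfloor$. Since $H(\theta+\pi)=-H(\theta)$, we have $\psi_i(\theta+\pi)=s_i\psi_{\ib}(\theta)$ with $s_i=\pm1$. The topological phases, defined by $\psi_i(2\pi)=\gamma_i\psi_i(0)$, are therefore $\gamma_i=\gamma_{\ib}=s_is_{\ib}$. The frame $O(\theta)=(\psi_1,\dots,\psi_N)$ lies in $SO(N)$, so $W=O(\pi)$ is one of the $2^{N-1}$ antidiagonal sign matrices of determinant $1$. For odd $N$ this allows any $\gamma_1,\dots,\gamma_m$. For even $N$ it requires an even number of them to be $+1$. In both cases there are $2^{\lfloor(N-1)/2\rfloor}$ \emph{allowed patterns}. Constraints of this kind go back to Ref.~\cite{mano}.

Lift $O(\theta)$ to ${\rm Spin}(N)$, starting at $1$, and let $q$ be the value at $\theta=\pi$. It is constant on each region and has $2^N$ possible values. We write it with Clifford generators $c_a$, $c_a^2=1$. Up to sign, $q$ is a product of one factor for each $i\le m$, and possibly the middle generator $c_{m+1}$ when $N$ is odd. The factor is $(1\pm c_ic_{\ib})/\sqrt2$ if $\gamma_i=-1$, and $(c_i\pm c_{\ib})/\sqrt2$ if $\gamma_i=+1$.

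Gauge transformations conjugate $q$ by products of the $c_a$, and they relate any two $W$ with the same phases. If $\gamma_i=+1$ for some $i\le m$, conjugation by $c_ic_{\ib}$ sends $q$ to $-q$. If instead $\gamma_1=\dots=\gamma_m=-1$, then
\begin{equation}
q=\nu\prod_{i\le m}\frac{1\pm c_ic_{\ib}}{\sqrt2},\qquad \nu=\pm1 ,
\label{nu}
\end{equation}
and $\nu$, being the sign of the scalar part of $q$, is gauge invariant. Hence the possible $q$ fall into $2^{\lfloor(N-1)/2\rfloor}+1$ gauge classes. They are labelled by the phases, together with $\nu$ when it is defined.

\medskip
\emph{The spectral curve:} Let $p(x,y,z)=\det(z-xF-yG)$, and let $A$ be the adjugate of $z-xF-yG$. Then $dp=\tr[A(dz-F\,dx-G\,dy)]$. Let $\mathcal S$ be the set of gapped pairs for which the complex projective curve $p=0$ is singular. We need three facts. The third is essentially in Ref.~\cite{lp}, and we include a short proof.

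(a) \emph{$\mathcal S$ has codimension at least two.} Because the pair is gapped, a singular point has the form $(t,1,z)$ with $t$ not real. For fixed nonreal $t$, the matrix $Z=tF+G$ ranges over all complex symmetric matrices as $(F,G)$ ranges over all real symmetric pairs. There are two cases.

If $Z-z$ has corank at least two, $Z$ obeys three complex conditions, against the two complex parameters $t,z$. Otherwise $A=vv^T$ with $v\ne0$, and $dp=0$ gives $v^Tv=v^TFv=v^TGv=0$. Thus $Zv=zv$ and $\bar v^TZ\bar v=0$. These are $N+1$ independent complex conditions on $Z$, since $\bar v$ is not proportional to $v$. The parameters $t$, $z$ and the null line through $v$ have complex dimension $N$. In either case the real codimension is at least two. The set $\mathcal S$ is semialgebraic and orthogonally invariant, so every region remains connected when $\mathcal S$ is removed.

(b) \emph{Suppose $z-xF-yG$ has corank at most one for all complex $(x,y,z)\neq0$, as is the case outside $\mathcal S$. Then the entries $A_{ab}$, $a\le b$, are a basis of the forms of degree $N-1$.} Their number is correct, so suppose $\tr(SA)\equiv0$ with $S$ symmetric. Expanding in $1/z$ gives $\tr(SH^k)=0$ for all $k\ge0$, where $H=xF+yG$.

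For complex $(x,y)\ne0$, the matrices commuting with $H$ are the polynomials in $H$. They are symmetric and form a space of dimension $N$. So $B\mapsto[H,B]$ is injective on antisymmetric matrices. By counting dimensions, its image consists of all symmetric matrices orthogonal to the powers of $H$. Hence $S=[H,B(x,y)]$ for a unique antisymmetric $B$, which is holomorphic on $\mathbb C^2\setminus0$ and homogeneous of degree $-1$. Hartogs' theorem forces $B=0$, and so $S=0$.

(c) Let $\mathcal H$ be the set of real forms of degree $N$, monic in $z$, having $N$ distinct real roots $z$ for every real $(x,y)\ne0$. Let $\mathcal H^\circ$ consist of those which define smooth curves. \emph{Every region contains a pair with any prescribed $p\in\mathcal H^\circ$.}

Nuij \cite{nuij} proved that $\mathcal H$ is open and connected. A singular member has two conjugate singular points, which impose six real conditions and depend on four real parameters. So $\mathcal H^\circ$ is connected and dense in $\mathcal H$. The map $(F,G)\mapsto p$ from gapped pairs to $\mathcal H$ is proper, because $p$ determines $\tr F^2$ and $\tr G^2$. Its derivative is $\delta p=-\tr[A(x\,\delta F+y\,\delta G)]$, which is surjective outside $\mathcal S$ by (b). By orthogonal invariance this stays true when $F$ is kept diagonal, and the dimensions then agree. The map is therefore a finite covering over $\mathcal H^\circ$. Each region meets this covering in a nonempty union of components, and so maps onto $\mathcal H^\circ$.

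\medskip
\emph{Weak coupling:} For $0<\theta<\pi$ we may replace $H$ by $tF+G$, where $t=\cot\theta$. Write $G=D+K$, with $D=\diag(d_a)$ and $K$ off-diagonal. When $K=0$ the levels are the lines $\ell_a(t)=f_at+d_a$. We call this arrangement of lines \emph{simple} if no three are concurrent, that is, if no three of the points $(f_a,d_a)$ are collinear.

For small $K$, degeneracies can occur only near points of the $(t,z)$ plane where lines meet. Near such a point we eliminate the states whose lines do not pass through it. The Schur complement of $tF+G-z$ is
\begin{equation}
M_{ab}=(\ell_a-z)\delta_{ab}+K_{ab}+\sum_{w}\frac{K_{aw}K_{wb}}{z-\ell_w}+O(K^3),
\label{schur}
\end{equation}
where $w$ runs over the eliminated states. The eigenvalue $z$ is degenerate exactly when $M$ has corank at least two.

Suppose the arrangement is simple. Near the crossing of $\ell_a$ and $\ell_b$, the equations $M_{aa}=M_{bb}=0$ have a unique solution $(t,z)$. Let $k_{ab}=K_{ab}+O(K^2)$ be the value of $M_{ab}$ there. The pair is gapped exactly when every $k_{ab}$ is nonzero. Moreover $(f_a,d_a,k_{ab})$ are local coordinates near $(F,D)$. So the gapped part of a small coordinate box consists of $2^{N(N-1)/2}$ connected orthants, labelled by the signs $\kappa_{ab}=\sgn k_{ab}$. The orthant $\kappa$ contains the \emph{model} $K_{ab}=\e\kappa_{ab}$ for small $\e>0$. The region containing it does not change as the arrangement moves through simple arrangements.

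\emph{Every region contains such a model, for any chosen simple arrangement.} Indeed, $p_*=\prod_a(z-f_ax-d_ay)$ is a limit of forms $p_n\in\mathcal H^\circ$. By (c) these come from pairs $(F_n,G_n)$ in the given region. The pairs are bounded, and any limit point $(F,G)$ has characteristic form $p_*$. The terms of order $y^0$ and $y^1$ give $F=\diag(f_a)$ and $G_{aa}=d_a$. Then $\tr G^2=\sum d_a^2$ gives $G=D$. Hence $(F_n,G_n)$ eventually enters one of the orthants.

We next follow a model through a triple point. Let the line $\ell_c$ pass through the crossing of $\ell_a$ and $\ell_b$, the arrangement being otherwise simple. Let $\eta$ be the sign of $\ell_a-\ell_c$ at that crossing just before the passage.

\emph{If $\kappa_{ab}\kappa_{ac}\kappa_{bc}=\eta$, the model before the passage lies in the same region as the model after it with $\kappa_{ab}$ reversed.}

To prove this, start so close to the triple point that $w=c$ dominates the sum in (\ref{schur}) at the crossing $ab$. This sum then has the sign of $K_{ab}$. So for small $\e$ we can decrease $|K_{ab}|$ to zero without $k_{ab}$ vanishing. The other $k$'s are changed only by $O(\e^2)$. Now move the lines, keeping $K_{ab}=0$. Near the triple point $M$ is $3\times3$, and it has the minor
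\[
M_{ac}M_{cb}-M_{ab}M_{cc}=\e^2\big[\kappa_{ac}\kappa_{bc}+O(\e)+O(\ell_c-z)\big].
\]
This is nonzero for small $\e$ in a neighbourhood of the triple point that does not depend on $\e$. We take the motion short enough for all three crossings to stay in that neighbourhood. Then $M$ has corank at most one, and no gap closes. After the passage $\eta$ has changed sign, so $K_{ab}$ can be switched on with the opposite sign. This proves the rule.

\medskip
\emph{Moves:} We use the \emph{convex} arrangements $d_a=f_a^2$, which are simple and form a connected family. Write $\kappa_{ab}=(-1)^{\xi_{ab}}$ for $a<b$. We regard $\xi$ as a vector in $V=\mathbb F_2^{N(N-1)/2}$, with standard basis $E_{ab}$. Each $\xi$ determines a region $[\xi]$, and every region is of this form.

Fix $a$, put $a'=a+1$, and choose $f_a$ very close to $f_{a'}$. Lowering $d_a$ slightly turns the short segment from $(f_{a'},d_{a'})$ to $(f_a,d_a)$. It lines up successively with the points $w=a+2,a+3,\dots,N$, and no other triple becomes collinear. Before the passage of $w$, convexity gives $\eta=+1$ for the crossing $aw$, and $\eta=-1$ for the crossings $aa'$ and $a'w$. After the passage these signs are reversed. With $\tau_w=\xi_{aa'}+\xi_{aw}+\xi_{a'w}$, the rule above allows us to flip the following entries:
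\[
\begin{array}{l|cc}
 &\ \tau_w=0\ &\ \tau_w=1\\ \hline
\text{going forward past }w\ &\xi_{aw}&\ \xi_{aa'}\text{ or }\xi_{a'w}\\
\text{coming back past }w&\ \xi_{aa'}\text{ or }\xi_{a'w}\ &\xi_{aw}
\end{array}
\]

Suppose $\tau_b=1$ for some $b\ge a+2$. Go forward past $w=a+2,\dots,b$ without flipping $\xi_{aa'}$. The last step flips $\xi_{a'b}$. Come back past $b$ by flipping $\xi_{aa'}$. Each $\tau_w$ with $w<b$ has now been flipped twice. We can therefore come back past $w$ by flipping whichever of $\xi_{aw},\xi_{a'w}$ was not flipped before. This restores the arrangement and shows that
\[
\tau_b(\xi)=1\ \Longrightarrow\ [\xi]=[\xi+U_b],\qquad
U_b=E_{aa'}+E_{a'b}+\sum_{a'<w<b}(E_{aw}+E_{a'w}).
\]
Note that $\tau_b(U_{b+1})=\tau_{b+1}(U_b)=1$. If exactly one of $\tau_b,\tau_{b+1}$ equals $1$, we can apply the corresponding move and then the other one. This adds $U_b+U_{b+1}=E_{ab}+E_{a+1,b+1}$.

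For $1\le a<b\le N-1$, define
\begin{equation}
\phi_{ab}(\xi)=\xi_{ab}+\xi_{a,b+1}+\xi_{a+1,b}+\xi_{a+1,b+1},\qquad
u_{ab}=E_{ab}+E_{a+1,b+1},
\end{equation}
with $\xi_{cc}=0$. We have shown that the linear map
\begin{equation}
T_{ab}:\ \xi\mapsto\xi+\phi_{ab}(\xi)\,u_{ab}
\label{move}
\end{equation}
preserves the region. (The case $b=a+1$ is the move $U_{a+2}$ itself.) Let $\Gamma$ be the group generated by these $g$ maps.

The $u_{ab}$ are linearly independent, and so are the $\phi_{ab}$. The common kernel of the $\phi_{ab}$, which is the fixed space of $\Gamma$, therefore has dimension $N-1$. It consists of the \emph{pure gauge} vectors $\kappa_{ab}=\sigma_a\sigma_b$. Equivalently, $\xi$ is fixed exactly when all triangle products $\kappa_{ab}\kappa_{bc}\kappa_{ac}$ equal $+1$. Also, $\phi_{ab}(u_{cd})=1$ exactly when $(c,d)-(a,b)$ is one of $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. This relation makes the labels $ab$ the vertices of a connected triangular grid. Since it is symmetric and has no loops, there is an alternating form $\Omega$ on $V$ with $\Omega(\xi,u_{ab})=\phi_{ab}(\xi)$.

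We now quote Theorem 3.11 of Ref.~\cite{ssvz}. Let $\Omega$ be an alternating form on a finite dimensional space $V$ over $\mathbb F_2$, and let $\mathcal B$ be a linearly independent set with span $U$. Join $u,u'\in\mathcal B$ when $\Omega(u,u')=1$. Suppose that this graph is connected and has an induced subgraph isomorphic to the Dynkin diagram $E_6$. Then the group generated by the maps $\xi\mapsto\xi+\Omega(\xi,u)u$, $u\in\mathcal B$, has
\[
2^{\dim V-\dim U}\big(2+2^{\dim(U\cap\ker\Omega)}\big)
\]
orbits in $V$.

In our case $\dim V-\dim U=N-1$, and $U\cap\ker\Omega=0$ because the $\phi_{ab}$ are independent. For $N\ge6$, the chain $12,13,24,25,15$ with $34$ attached to $24$ is an induced $E_6$. Hence for $N\ge6$ \emph{the group $\Gamma$ has $2^{N-1}$ fixed points and exactly $2^N$ other orbits.}

For smaller $N$ we bound the number of types directly. A gauge class of $\xi$ is specified by the $g$ numbers $\phi_{cd}$, and $T_{ab}$ adds $\phi_{ab}$ to its neighbours in the grid. For $N=3$ we have $g=1$, so there are at most two types. For $N=4,5$ attach the following roots to the vertices:
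\begin{align*}
N=4:\quad&\alpha_{12}=e_1-e_2,\quad \alpha_{13}=e_1-e_3,\quad \alpha_{23}=e_1-e_4;\\
N=5:\quad&\alpha_{13}=e_1-e_2,\quad \alpha_{23}=e_2-e_3,\quad \alpha_{24}=e_1+e_3,\\
&\alpha_{14}=e_1-e_4,\quad \alpha_{12}=e_2-e_5,\quad \alpha_{34}=e_3-e_6 .
\end{align*}
Two of these have odd inner product exactly when their vertices are adjacent. They are bases of the root lattices $A_3$ and $D_6$, and their reflections generate the Weyl groups. So $\alpha_{ab}\mapsto\phi_{ab}$ defines a homomorphism from the lattice to $\mathbb F_2$, on which the moves act as the Weyl group.

For $A_3$ such homomorphisms are subsets of four points, up to complement. The sizes $0,1,2$ give three orbits. For $D_6$ they are the vectors of $\mathbb Z^6\cup(\mathbb Z+\frac12)^6$, modulo $2\mathbb Z^6$ and $(1,\dots,1)$. The integer vectors give at most four orbits, represented by $0$, $1$, $2$ or $3$ odd entries. The half-integer vectors, whose entries reduce to $\pm\frac12$, give at most two, according to the parity of the number of minus signs. Thus there are at most three types for $N=4$ and at most six for $N=5$.

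\medskip
\emph{Invariants:} It remains to show that no further identifications occur. We first evaluate $q$ on the models. As $\e\to0$, the frame moves only at the crossings. At the crossing $ab$, $a<b$, it makes a quarter turn $e_a\to\kappa_{ab}e_b$, $e_b\to-\kappa_{ab}e_a$, whose lift is $r_{ab}=(1-\kappa_{ab}c_ac_b)/\sqrt2$. The crossing lies at $t=-(f_a+f_b)$. Choosing $f_a=2^{-a}$, we obtain the lexicographically ordered product
\begin{equation}
q=(r_{12}r_{13}\cdots r_{1N})\cdots(r_{N-2,N-1}\,r_{N-2,N})\,r_{N-1,N}.
\end{equation}

The rotation given by the first bracket sends $e_2$ to $-\kappa_{12}e_1$, and $e_b$ to $-\kappa_{1b}\kappa_{1,b-1}e_{b-1}$ for $b\ge3$. So with the other signs held fixed, the $2^{N-1}$ choices of the $\kappa_{1b}$ produce all possible $W$. The last three factors involve $(a,b,c)=(N-2,N-1,N)$. If $\kappa_{ab}\kappa_{ac}\kappa_{bc}=1$, their product is
\[
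-(\kappa_{ab}\,c_ac_b+\kappa_{bc}\,c_bc_c)/\sqrt2 ,
\]
which changes sign when $\kappa_{ab}$ and $\kappa_{bc}$ are both reversed. Hence for $N\ge4$ all $2^N$ values of $q$ occur. For $N\ge5$ we are free in this construction to give the triangle $(N-3,N-2,N)$ the product $-1$. So for $N\ge5$ \emph{every value of $q$ occurs on a vector $\xi$ not fixed by $\Gamma$.}

The fixed vectors must therefore be distinguished by something other than $q$. For a gapped pair outside $\mathcal S$, consider the surface
\[
\Sigma=\{(t,z)\in\mathbb C^2:\ \im t\ge0,\ p(t,1,z)=0\}.
\]
On $\Sigma$ the symmetric matrix $A$ has rank one. So $A=vv^T$, where the eigenvector $v$ is determined up to sign. We call the pair \emph{untwisted} if $v$ can be chosen continuously on all of $\Sigma$, and \emph{twisted} otherwise.

This property depends only on the region. By (a), two such pairs in one region are joined by a smooth path avoiding $\mathcal S$. Along it the branch points of $\Sigma$ over the $t$ plane are never real or infinite, so they stay inside a fixed closed disc in $\im t>0$. The surface retracts onto its part over this disc. These compact parts form a fibre bundle over the path, by Ehresmann's theorem. The double cover defined by $\pm v$ varies continuously, so it is trivial either always or never. We extend the terms twisted and untwisted to whole regions.

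\emph{At most one gauge class of $\xi$ is untwisted.} Take a model, perturbed slightly if necessary to avoid $\mathcal S$, and three indices $a,b,c$. Take short real $t$ intervals around the crossings $ab$, $bc$ and $ca$. Orient them so that the upper of the two repelling levels leads from $\ell_a$ to $\ell_b$, from $\ell_b$ to $\ell_c$, and from $\ell_c$ to $\ell_a$. Join them by arcs in $\im t>0$, where all the $\ell_w$ are distinct. For small $\e$ this gives a closed loop on $\Sigma$, and it also shows that $\Sigma$ is connected.

Along the loop $v=(\partial_zp)^{1/2}\psi$, where $\psi^T\psi=1$. The vector $\psi$ stays close to a fixed $\pm e_w$ on each arc, and it returns multiplied by $\kappa_{ab}\kappa_{bc}\kappa_{ac}$. The function $\partial_zp$ is real and nonzero on the intervals. On the arcs it tends, as $\e\to0$, to a nonvanishing function independent of $\kappa$. Its winding number is therefore independent of $\kappa$. So all untwisted models have the same triangle products, which determine $\xi$ up to gauge.

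\emph{If $G$ is tridiagonal with every $G_{a,a+1}\ne0$, the pair is gapped and its region is untwisted.} The three term recurrence shows that each eigenspace of $tF+G$ is a line and that $v_1v_N\neq0$, even for complex $t$. In particular the pair is gapped. Since $\partial p/\partial G_{11}=-v_1^2\neq0$ on the affine curve, Sard's theorem lets us avoid $\mathcal S$ by a small change of $G_{11}$.

Let $\im t>0$ and $\mu_c=f_c\im t-\im z$. Multiply row $c$ of $(tF+G-z)v=0$ by $\bar v_c$, sum over $c\le a$, and take the imaginary part:
\[
G_{a,a+1}\im(\bar v_av_{a+1})=-\sum_{c\le a}\mu_c|v_c|^2\quad(a<N),\qquad \sum_{c\le N}\mu_c|v_c|^2=0 .
\]
The $\mu_c$ decrease strictly and $v_1v_N\ne0$, so each partial sum with $a<N$ is positive. Thus each ratio $v_a/v_{a+1}$, which is single valued, stays in an open half plane and has a single valued square root. Now $v_1v_N=A_{1N}=\prod_aG_{a,a+1}$ is constant, and
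\[
v_1^2=A_{1N}\prod_{a<N}v_a/v_{a+1}.
\]
So $v_1$, and with it $v=Ae_1/v_1$, can be chosen single valued for $\im t>0$. This suffices, since including the boundary does not change the homotopy type of $\Sigma$.

Exactly one gauge class of $\xi$ is therefore untwisted. For $N\ge4$ it is the class fixed by $\Gamma$. Otherwise some $\xi$ and $\xi+u_{ab}$ would both be untwisted, and $u_{ab}$ would be pure gauge. This is impossible, because $ab$ has a neighbour $cd$ in the grid and $\phi_{cd}(u_{ab})=1$.

Finally, \emph{no gauge transformation $\sigma\ne\pm1$ preserves an untwisted region.} As $t\to i\infty$ on the sheet $z\sim f_at$, the vector $v/|t|^{(N-1)/2}$ tends to $\beta_ae_a$, where
\[
\beta_a^2=i^{N-1}\prod_{w\ne a}(f_a-f_w).
\]
Each $\beta_a/|\beta_a|$ has just two possible values, which are opposite. Since $\Sigma$ is connected, $v$ is unique up to one overall sign. The list of the $\beta_a/|\beta_a|$, up to that sign, is thus an invariant of the region. A gauge transformation multiplies its entries by the $\sigma_a$, which proves the claim. So there are exactly $2^{N-1}$ untwisted regions.

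We can now compare the two bounds. For $N\ge6$ the twisted regions come from $2^N$ orbits of $\Gamma$, and $q$ takes $2^N$ values on them. So $q$ labels these regions bijectively. For $N=5$, the five gauge classes of $q$ all occur on twisted regions, and the untwisted type is a sixth. For $N=4$, the three gauge classes of $q$ all occur. For $N=3$ both phases occur, as the examples below show. In each case the upper bound is attained, and we have proved our main result.

\medskip
\emph{The Classification:}

1. For $N=2,3,4$ there are $1,2,3$ types. They are distinguished by the phases $\gamma_i$ and, for $N=4$, the sign $\nu$.

2. For $N\ge5$ there are exactly
\begin{equation}
2^{\lfloor(N-1)/2\rfloor}+2
\end{equation}
types. The untwisted pairs form one type, which contains all tridiagonal $G$ with nonzero $G_{a,a+1}$. Two twisted pairs have the same type if and only if they have the same phases and, when $\gamma_1=\dots=\gamma_m=-1$, the same $\nu$. Every allowed pattern, and both values of $\nu$, occur among twisted pairs.

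3. For $N\ge6$ there are exactly $3\cdot2^{N-1}$ regions. Of these, $2^N$ are twisted and are labelled by $q$, and $2^{N-1}$ are untwisted.

\medskip
The same analysis gives formulae for the phases. The spin-$j$ cone $(F,G)=(J_z,J_x)$, with $N=2j+1$, serves as a reference. It is tridiagonal, and $O(\theta)=e^{-i\theta J_y}$ gives $\gamma_i=(-1)^{2j}$ for every level.

Let $P(F,G)$ be the determinant of the square matrix formed by the monomial coefficients of the $A_{ab}$, $a\le b$. For odd $N=2m+1$ we claim that
\begin{equation}
\gamma_m\gamma_{m-2}\gamma_{m-4}\cdots=\sgn\big[P(F,G)\,P(J_z,J_x)\big]
\label{odd}
\end{equation}
for every gapped pair with $P\neq0$. By (a) and (b), $P$ has constant sign on each region outside $\mathcal S$, and $P(J_z,J_x)\ne0$. By continuity it is enough to compare the two sides on the models.

Put $L_w=z-f_wx-d_wy$. To leading order, $A_{aa}=\prod_{w\ne a}L_w$ and $A_{ab}=\e\kappa_{ab}\,y\prod_{w\ne a,b}L_w$. These products are independent, because each is nonzero at just one of the pairwise intersections of the lines $y=0$, $L_w=0$, a different one for each product. So $\sgn P=\pm\prod_{a<b}\kappa_{ab}$, with a sign independent of $\kappa$.

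Each avoided crossing contributes $\pm\kappa_{ab}$ to the phases of both levels involved. Up to a fixed sign, $\gamma_1\cdots\gamma_k$ is thus the product of $\kappa_{ab}$ over the crossings with $0<\theta<\pi$ in the $k$th and $(N-k)$th gaps. Multiplying over $k=1,\dots,m$ counts each crossing once, and gives the left side of (\ref{odd}). The spin-$j$ cone fixes the overall sign.

For $N=3$ the answer can be written more simply. Here $\gamma_2=1$ and $\gamma_1=\gamma_3=\gamma$. For cyclic $(i,j,k)$, put $a_i=f_j-f_k$, $h_i=G_{jk}$ and $\omega_i=[F,G]_{jk}=a_ih_i$. Using $a_1+a_2+a_3=0$, we find
\begin{equation}
\det(\omega,F\omega,G\omega)=-a_1a_2a_3\,R,\qquad
R=\sum_{\rm cyclic}a_ih_jh_k\,(G_{ii}h_i-h_jh_k),
\label{three}
\end{equation}
where $-a_1a_2a_3>0$. The determinant is unchanged by orthogonal changes of basis.

Suppose $R=0$ and $h_1h_2h_3\ne0$. Then $G_{ii}-h_jh_k/h_i=z-tf_i$ for some real $t,z$, so $tF+G-z$ has rank one and the pair is not gapped. If $R=0$ and one $h_i$ vanishes, so does a second. In that case $F$ and $G$ share an eigenvector, and a gapped pair has $\gamma=-1$ from the remaining two state cone. This set has codimension two, so away from it $\sgn R$ is constant on each type.

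There are at most two types. The spin-1 cone has $R>0$ and $\gamma=+1$. The pair with $F=\diag(1,0,-1)$, $G_{ii}=0$, $G_{13}=1$ and small nonzero $G_{12},G_{23}$ is close to a two state cone plus a flat level. It has $R<0$ and $\gamma=-1$. Hence $\gamma=+1$ exactly when $R>0$.

For general $N$, each phase can be found by counting the sign changes of $n\cdot\psi_i(\theta)$ for a fixed vector $n$. All their zeros are detected by
\[
\Delta(\theta)=\det(n,Hn,\dots,H^{N-1}n)=\pm\prod_i(n\cdot\psi_i)\prod_{i<j}(\lambda_i-\lambda_j),
\]
where the $\lambda_i$ are the eigenvalues. This is a form of degree $N(N-1)/2$ in $\cos\theta$ and $\sin\theta$. For almost every $n$ its real zeros are simple. Indeed, Sard's theorem excludes double zeros of one factor, and a dimension count excludes common zeros of two.

\medskip
\emph{The Algorithm:} Let $(F,G)$ be gapped. It need not be traceless, normalised or diagonalised.

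1. If $N=3$, form $\omega=([F,G]_{23},[F,G]_{31},[F,G]_{12})$. Then $\gamma=+1$ if $\det(\omega,F\omega,G\omega)>0$, and $\gamma=-1$ otherwise.

2. For any $N$, choose $n$ so that $\Delta$ has simple real zeros, and find those in $[0,\pi)$. There are at most $N(N-1)/2$ of them.

3. At each zero exactly one eigenvector is orthogonal to $n$. If this happens $n_i$ times for the $i$th level, then $\gamma_i=(-1)^{n_i+n_{\ib}}$.

\medskip
Step 1 replaces the construction of Ref.~\cite{sd}. For the cavity of Ref.~\cite{lauber}, the first order matrices quoted in Ref.~\cite{sd} have $G_{12}=0$ and $G_{13}G_{23}\ne0$. Equation (\ref{three}) then gives $R=-a_3h_1^2h_2^2<0$, and hence the pattern $(-,+,-)$ stated there. (Corrections beyond first order \cite{pm} are outside our problem.)

For three states the phase decides the type. This fails already for $N=4$. Compare the spin-$\frac32$ cone with two decoupled Dirac cones $F=\mathsf v\sigma_z$, $G=\mathsf v\sigma_x$ of different velocities $\mathsf v>0$. In both systems every state changes sign. Decoupled Dirac cones always have $\nu=+1$. For half-integer spin, $O(\theta)$ rotates $m$ orthogonal planes through the angles $(2k-1)\theta/2$, so
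\[
\nu=\sgn\prod_{k=1}^{m}\cos\frac{(2k-1)\pi}{4}.
\]
This is $-1$ for spin $\frac32$, and the two systems are of different types. The frame charge of the full loop \cite{wu}, which is $q^2$, does not see this sign.

For spin $\frac52$ the same formula gives $\nu=+1$, so in a suitable basis this cone has the same $q$ as three decoupled Dirac cones. The two loops can then be deformed into each other through nondegenerate loops, even while keeping $H(\theta+\pi)=-H(\theta)$. They cannot be so deformed through Hamiltonians of the form (1). A block diagonal pair is fixed by some $\sigma\ne\pm1$, and no untwisted region is. More generally, for every $j\ge1$ a gap must close before the spin-$j$ cone can be split into decoupled systems. For every $N\ge5$ there is also a twisted type with the same $q$ as the spin-$j$ cone, so no homotopy invariant of the loop can replace the test on $\Sigma$. Nor can the levels alone reveal the type: by (c), every type occurs with every generic spectrum.

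In summary, we have determined when two real linear perturbations of an $N$-fold degeneracy can be joined without a level crossing. The complete set of invariants consists of the topological phases, one spinor sign, and the single valuedness of an eigenvector continued to complex parameter values. The spinor sign is first needed for four states, and the last invariant for five.

\end{document}
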